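\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\W}{\mathcal W}
\newcommand{\gf}{\mathfrak g}
\newcommand{\qf}{\mathfrak q}
\newcommand{\cf}{\mathfrak c}
\newcommand{\rf}{\mathfrak r}
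\newcommand{\uf}{\mathfrak u}
\newcommand{\vf}{\mathfrak v}
\newcommand{\wf}{\mathfrak w}
\newcommand{\zf}{\mathfrak z}
\newcommand{\tG}{\widetilde G}
\newcommand{\tV}{\widetilde V}
\let\ol=\overline

\title{Entropy of Actions of Automorphisms\\ of Lie Groups $G$ on $\Sub_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every automorphism $T$ of a connected Lie group $G$, we determine the topological entropy of $T$ on the Chabauty space $\Sub_G$ of closed subgroups of $G$. It is infinite if $T$ is unbounded modulo the radical. Otherwise, every $T$-invariant probability measure is carried by lattices in subquotients $Q$ of $G$ with nilpotent identity component. The entropy is then the supremum, over those $Q$ which satisfy an arithmetic condition, of the sum of the positive exponents on the space of cocycles $Z^1(Q,\qf)$. No condition on the centre of $G$ is needed. We deduce that the entropy is either infinite or below an explicit bound, that in the latter case there is a measure of maximal entropy, and that $G$ is amenable if and only if all its automorphisms have finite entropy on $\Sub_G$. For amenable $G$, we also show that the ergodic measures of a unipotent automorphism on $\Sub_G$ are homogeneous.
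\end{abstract}

\section{Introduction}

The topological entropy of a homeomorphism of a compact metric space is the exponential growth rate of the number of orbit segments which can be told apart at a small scale. By the variational principle, it is also the supremum of the entropies of the ergodic invariant probability measures. Distal homeomorphisms have zero entropy (Parry \cite{Pa}). For automorphisms of Lie groups and translations of compact quotients by lattices, the entropy is the sum of the positive Lyapunov exponents (Bowen \cite{Bo}).

The closed subgroups of a connected Lie group $G$ form a compact metrizable space $\Sub_G$ in the Chabauty topology, and each $T\in\Aut(G)$ induces a homeomorphism of it. We denote the topological entropy of this homeomorphism by $h(T)$. The space $\Sub_G$ is understood only for a few groups (see \cite{PH,Kl,BHK}). It contains the spaces of lattices of all the subquotients of $G$, and it may have infinite dimension. There is therefore no smooth structure from which $h(T)$ could be read off.

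Shah and Yadav \cite{SY} proved that if $G$ has no nontrivial central torus, then $T$ is distal on $\Sub_G$ exactly when it lies in a compact subgroup of $\Aut(G)$. They also asked for a description of the action of $\Aut(G)$ on $\Sub_G$ \cite[Remark 4.8]{SY}. Their characterisation was extended by Chatterjee and Shah \cite{CS} to all $T$ which are distal on the largest central torus, and by Chatterjee, Lekharu and Shah \cite{CLS} to tori. Prajapati and Shah \cite{PS} showed that the action is never expansive for $G\ne\{e\}$; see also \cite{LS}. These results leave open how complicated the action of an unbounded automorphism is. Here we describe its invariant measures and compute its entropy. We are not aware of earlier work on $h(T)$.

We need some definitions. The \emph{exponents} of an invertible linear map $f$ of a vector space $\W$ are the logarithms of the absolute values of its eigenvalues, with multiplicity. The sum of the positive ones is denoted by $\chi(f|\W)$. We identify $T$ with its differential on the Lie algebra $\gf$. The real Jordan decomposition gives
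$$T=ES=SE,\qquad S=\exp\delta,$$
where $E$ lies in a compact subgroup of $\Aut(\gf)$ and $\delta$ is a derivation with real eigenvalues. We call $S^t=\exp t\delta$, $t\in\R$, \emph{the flow}. Let $C$ be the largest central torus of $G$. The flow acts on the universal cover of $G$ and on $G/C$ (Lemma \ref{flow}), though not always on $G$. We say that $T$ is \emph{bounded modulo the radical} if it generates a relatively compact group of automorphisms of $\gf/\rf$, where $\rf$ is the radical of $\gf$.

A \emph{section} of $G$ is a quotient $Q=L/M$ of closed subgroups $M\lhd L$ of $G$ such that
\begin{enumerate}
\item[(a)] $M$ is connected and its Lie algebra is $S$-invariant;
\item[(b)] $C\subset L$, and the flow preserves every connected component of $L/C$;
\item[(c)] the identity component $Q^0$ is nilpotent.
\end{enumerate}
Let $Z^1(Q,\qf)$ be the space of continuous maps $c$ from $Q$ to its Lie algebra $\qf$ with $c(xy)=c(x)+\Ad(x)c(y)$. Such a map vanishes on the image of $C$, so it is a function on $L/MC$. Hence $S$ acts on $Z^1(Q,\qf)$ by $c\mapsto S\circ c\circ S^{-1}$.

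A \emph{full lattice} in $Q$ is a discrete subgroup $\Gamma$ such that $\Gamma Q^0=Q$ and $\Gamma\cap Q^0$ is cocompact in $Q^0$. By Malcev's theory \cite[Ch.\ II]{Rag}, the set $\{\xi\in\qf\mid\exp\xi\in\Gamma\}$ generates an additive lattice $\qf_\Gamma$ in $\qf$. An additive lattice in $\qf$ gives a rational structure to every tensor power of $\qf$. We call it \emph{balanced} if $S$ has determinant $1$ on every $S$-invariant rational subspace of every tensor power. We call $\Gamma$ balanced if $\qf_\Gamma$ is so. A section $Q$ is \emph{admissible} if $\pi_0(Q)=Q/Q^0$ is finitely generated and $Q$ has a balanced full lattice.

Our main result, Theorem \ref{main}, says that $h(T)=\infty$ if $T$ is not bounded modulo the radical, and that otherwise
$$h(T)=\sup\big\{\chi\big(S|Z^1(Q,\qf)\big)\mid Q\mbox{ is an admissible section of }G\big\}.$$
For example, if $G=\R^n$ and $T$ has exponents $a_1,\dots,a_n$, then $h(T)$ is the maximum of $\sum_{i<j,\ i,j\in I}|a_i-a_j|$ over the sets $I$ with $\sum_{i\in I}a_i=0$. In general, nonabelian sections are needed (Example \ref{heis}). So is the arithmetic condition: of two automorphisms with the same eigenvalues, both trivial modulo the radical, one may have finite and the other infinite entropy (Example \ref{arith}).

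The formula yields a criterion for $h(T)$ to be finite. When it is finite, we obtain an explicit bound and a measure of maximal entropy (Theorem \ref{gap}). Shah and Yadav showed that all inner automorphisms of $G$ are distal on $\Sub_G$ only when $G$ is the product of a vector group and a compact group. We show that they all have finite entropy if and only if $G$ is amenable (Corollary \ref{amen}). For groups without a central torus, we also get a simple characterisation of zero entropy (Corollary \ref{zero}).

The proof rests on a structure theorem for invariant measures (Theorem \ref{structure}): once $E$ is removed, an ergodic random subgroup is a random full lattice in a single section. This reduces the dynamics to translations on arithmetic homogeneous spaces and their inverse limits. In particular, Ratner's measure classification extends to $\Sub_G$ for amenable $G$ (Corollary \ref{ratner}). The use of recurrence on Grassmannians goes back to Furstenberg \cite{Fu}. It was applied to random subgroups in \cite{ABB} and in \cite{BBT}, where it is also noted that an automorphism preserving a random lattice preserves the Haar measure. The hull in Proposition \ref{hull} is a canonical form of a syndetic hull (see \cite{Wi}), and we obtain it by a commutator argument in the manner of Zassenhaus and Auslander.

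All Lie groups are second countable, and their Lie algebras are denoted by the corresponding gothic letters. Measures are Borel probability measures. A $\Q$-group means the group of real points of a linear algebraic group over $\Q$. We identify $\Sub_{L/M}$ with the closed set of subgroups of $L$ containing $M$, and we use the continuity of the action of $\Aut(L)$ on $\Sub_L$ \cite[Lemmas 2.3 and 2.4]{SY}.

\section{Actions of automorphisms on $\Sub_G$ and their entropy}

In this section we replace $T$ by $S$, collect the facts on entropy and recurrence which we need, and treat automorphisms which are unbounded modulo the radical.

Let $\tG$ be the universal cover of $G$, so that $\Aut(\tG)=\Aut(\gf)$, and write $G=\tG/D$. The preimage of $C$ in $\tG$ is the closed central subgroup $B=D\exp\cf$. The group $D$ is finitely generated, and $D\cap B^0$ is a lattice in the vector group $B^0=\exp\cf$. Let $K$ be the closure of the group generated by $E$. It is compact and abelian, and it commutes with the flow.

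\begin{lem}\label{flow}
\begin{enumerate}
\item[$(1)$] The flow and the group $K$ preserve $B$.
\item[$(2)$] $T$ is bounded modulo the radical if and only if $\delta(\gf)\subset\rf$. In that case the flow is trivial on the quotient of $\tG$ by its nilradical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $G/C$ has no nontrivial central torus, $\Aut(G/C)$ is an open subgroup of a real algebraic subgroup of $\GL(\gf/\cf)$ \cite{Da}. This algebraic group contains the map induced by $T$, and hence the induced flow. So the flow acts on $G/C=\tG/B$. Thus it preserves $B$, and so do $E=TS^{-1}$ and $K$.

(2) The first assertion is clear. If $\delta(\gf)\subset\rf$, then $\R\delta+\rf$ is a solvable ideal of $\R\delta\ltimes\gf$. Its bracket with the whole algebra is therefore a nilpotent ideal. This ideal lies in $\gf$ and contains $\delta(\gf)$.
\end{proof}

Since $S(D)=E^{-1}(D)$, the following compact set is $S$-invariant:
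$$X=\{H\in\Sub_{\tG}\mid k(D)\subset H\mbox{ for some }k\in K\}.$$

\begin{lem}\label{X}
The topological entropy of $S$ on $X$ is $h(T)$. For each $S$-invariant measure $\nu$ on $X$, there is a $T$-invariant measure $\mu$ on $\Sub_G$ with $h_\mu(T)\ge h_\nu(S)$.
\end{lem}

\begin{proof}
The continuous surjection
\begin{equation}\label{factor}
K\times\Sub_G\to X,\qquad(k,H)\mapsto k(H),
\end{equation}
intertwines $(k,H)\mapsto(kE^{-1},T(H))$ with $S$. Lift $\nu$ to an invariant measure on $K\times\Sub_G$ and let $\mu$ be its second marginal. A rotation of $K$ has zero entropy, so $h_\mu(T)\ge h_\nu(S)$. Hence the entropy of $S$ on $X$ is at most $h(T)$. Conversely, $(X,T)$ contains $(\Sub_G,T)$, and it is a factor of $K\times X$ with the map $(k,H)\mapsto(kE,S(H))$.
\end{proof}

The next lemma is a form of the entropy formula for translations. We prove it because our spaces need not be compact and our translations need not be semisimple. The partition in the second part is Ma\~n\'e's \cite{Ma}.

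\begin{lem}\label{ent}
Let $J$ be a Lie group, let $s\in J$ and put $\chi=\chi(\Ad\,s|\mathfrak j)$.
\begin{enumerate}
\item[$(1)$] If $J$ acts continuously on a compact metric space $Y$, and $\nu$ is an ergodic $s$-invariant measure carried by one $J$-orbit, then $h_\nu(s)\le\chi$.
\item[$(2)$] If $\Lambda$ is a lattice in $J$ and $\omega$ is the $J$-invariant measure on $J/\Lambda$, then $h_\omega(s)\ge\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|g|$ be the distance from $g\in J^0$ to $e$ in a right invariant Riemannian metric, and put
$$O_m(\epsilon)=\{g\in J^0\mid|s^jgs^{-j}|<\epsilon\mbox{ for }0\le j\le m\}.$$
Conjugation by $s$ is linear in exponential coordinates. So for small $\epsilon$, the Haar measure of $O_m(\epsilon)$ is $e^{-m\chi+o(m)}$, as in \cite{Bo}.

(1) Choose $y\in Y$ and a compact set $\Omega\subset J$ with $\nu(\Omega y)>1/2$. Take a maximal family of points $g_i\in\Omega$ for which the sets $O_m(\epsilon/2)g_i$ are disjoint. It has at most $e^{m\chi+o(m)}$ members, and the sets $O_m(\epsilon)g_i$ cover $\Omega$. Given $\eta>0$, for small $\epsilon$ each set $O_m(\epsilon)g_iy$ lies in an $(m,\eta)$-Bowen ball of $Y$, by uniform continuity. By Katok's formula \cite[Theorem 1.1]{Ka}, $h_\nu(s)$ is the limit as $\eta\to0$ of the growth rate of the number of such balls needed to cover a set of measure $1/2$. So $h_\nu(s)\le\chi$.

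(2) Let $\Omega\subset J/\Lambda$ be compact. Choose a small $\epsilon$ such that $g\mapsto gx$ is injective on $\{|g|<\epsilon\}$ for every $x\in\Omega$, and choose $\kappa>1$ with $|sgs^{-1}|\le\kappa|g|$. Let $\Omega_j$ be the set of points of $\Omega$ whose first return time is $j$. Divide $\Omega_j$ into pieces in which any two points differ by some $g$ with $|g|<\epsilon\kappa^{-j}$. The number of pieces needed is at most exponential in $j$. Together with the complement of $\Omega$, the pieces form a partition $\mathcal P$ modulo null sets. It has finite entropy, since $\sum j\,\omega(\Omega_j)\le1$.

Suppose that $x\in\Omega$ and that $y$ lies in the same atom of $\bigvee_{i=0}^ms^{-i}\mathcal P$. Then $y=gx$ with $|s^igs^{-i}|<\epsilon$ up to and including the first return time $j$ of $x$. If $j\le m$, then $s^jx$ and $s^jy$ lie in one piece, and by injectivity the small element by which they differ is $s^jgs^{-j}$. Repeating this, we get $g\in O_m(\epsilon)$. So the atom has measure at most $e^{-m\chi+o(m)}$. The Shannon--McMillan--Breiman theorem gives $h_\omega(s)\ge\omega(\Omega)\chi$, and $\omega(\Omega)$ can be taken arbitrarily close to $1$.
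\end{proof}

\begin{lem}\label{rec}
Let $S^t=\exp t\delta$ act by automorphisms on a Lie group $G_1$, where $\delta$ has real eigenvalues. On each of the following spaces, every ergodic $S$-invariant measure is the point mass at a fixed point of the flow.
\begin{enumerate}
\item[$(1)$] The space of linear subspaces of $\gf_1$.
\item[$(2)$] The space $G_1/U_0$, where $U_0\subset U$ are closed connected subgroups invariant under the flow, $U$ is nilpotent and normal, the flow is trivial on $G_1/U$, and $U_0$ contains the largest compact subgroup of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
By Poincar\'e's theorem, it suffices to show that $S$-recurrent points are fixed by the flow.

(1) The eigenvalues of $S$ on the exterior powers of $\gf_1$ are positive, so the Jordan form shows that every forward orbit in their projective spaces converges. A recurrent subspace is thus $S$-invariant. It is $\delta$-invariant because $\delta$ is a polynomial in $S$.

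(2) Refine the lower central series of $\uf$ to a complete $\delta$-invariant flag, and add $\uf_0$ to each term. We get invariant connected subgroups $U_0\lhd U_1\lhd\dots\lhd U_r=U$, each of codimension one in the next. They contain the largest compact subgroup of $U$, so they are closed and $U_i/U_{i-1}\cong\R$. If $xU_0$ is recurrent, then so is each $xU_i$, and $xU_r$ is fixed. If $xU_i$ is fixed, the flow acts on the line $xU_i/U_{i-1}$. A nonconstant orbit of a flow on a line is strictly monotone, so $xU_{i-1}$ is fixed. The assertion follows by descending induction.
\end{proof}

\begin{prop}\label{unbdd}
If $T$ is not bounded modulo the radical, then $h(T)=\infty$.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that $G$ is semisimple with trivial centre and that $\delta=\ad\,\xi\ne0$. Then $S\in\Aut(G)$ and $X=\Sub_G$, so by Lemma \ref{X} we may replace $T$ by $S$.

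Let $\xi=\xi_h+\xi_n$ be the Jordan decomposition. If $\xi_n\ne0$, the Jacobson--Morozov theorem gives a copy of $\mathfrak{sl}(2,\R)$ which contains $\xi_n$ and centralises $\xi_h$. If $\xi_n=0$, then $\xi$ lies in a maximal split abelian subalgebra, and we take a copy of $\mathfrak{sl}(2,\R)$ attached to a restricted root which does not vanish on $\xi$. In both cases $\delta$ preserves this subalgebra and is nonzero on it. The corresponding connected subgroup is closed. Dividing it by its centre, we may assume that $G=\PSL(2,\R)$ and that $S$ is conjugation by a parabolic or hyperbolic element $g$.

Choose a closed half-plane of the hyperbolic plane whose images under the powers of $g$ are disjoint. In its interior choose $2r$ half-planes with disjoint closures, and pair them by Schottky generators $b_1,\dots,b_r$. By the ping-pong argument, the elements $g^jb_ig^{-j}$ freely generate a discrete group. To each subset of $\Z\times\{1,\dots,r\}$ assign the group generated by the corresponding elements. This map is injective and equivariant. It is continuous, because the membership of a reduced word depends on finitely many coordinates. So $\Sub_G$ contains the full shift on $2^r$ symbols for every $r$.
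\end{proof}

\section{Invariant measures of automorphisms on $\Sub_G$}

In this section we show that an ergodic measure on $X$ is carried by the full lattices of one section, and we describe the space of these lattices by means of an algebraic group.

The definition of a section applies also to $\tG$, whose central torus is trivial. A section $Q=L/M$ of $G$ lifts to a section $\widehat Q=\widehat L/\widehat M$ of $\tG$ with $B\subset\widehat L$. Here $\widehat L$ is the preimage of $L$, and $\widehat M$ is the identity component of the preimage of $M$. We use a bar for images in $\widehat Q$ and in its Lie algebra. Then $Q=\widehat Q/\ol D$, the full lattices of $Q$ correspond to those of $\widehat Q$ which contain $\ol D$, and corresponding lattices have the same $\qf_\Gamma$. Moreover,
\begin{equation}\label{cocycles}
Z^1(Q,\qf)=\{c\in Z^1(\widehat Q,\qf)\mid c|_{\ol D}=0\}=\{c\in Z^1(\widehat Q,\qf)\mid c|_{\ol B}=0\}.
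\end{equation}
Conversely, suppose that a section $\widehat L/\widehat M$ of $\tG$ with $B\subset\widehat L$ has a full lattice containing $\ol D$. Then $\widehat MD$ is closed, so this section is the lift of a section of $G$.

\begin{lem}\label{bal}
Let $S\in\GL(\qf)$ have positive eigenvalues. For any $S$-invariant measure on the space of additive lattices in $\qf$, almost every lattice is balanced.
\end{lem}

\begin{proof}
If a lattice is not balanced, then some exterior power of some tensor power of it contains a vector $v\ne0$ with $Sv=\lambda v$, where $0<\lambda\ne1$. Then $S^jv\to0$ as $j\to\infty$ or as $j\to-\infty$. The length of a shortest nonzero vector in this exterior power is a positive continuous function of the lattice. So the lattice is not recurrent under both $S$ and $S^{-1}$, and such lattices form a null set.
\end{proof}

\begin{prop}\label{hull}
Let $W$ be a connected Lie group and let $U$ be a closed connected nilpotent normal subgroup. To each discrete subgroup $\Gamma_0$ with $\Gamma_0U$ dense in $W$, one can assign a closed connected nilpotent subgroup $V=V(\Gamma_0)$ with the following properties.
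\begin{enumerate}
\item[$(1)$] $\Gamma_0$ is a cocompact subgroup of $V$, and $VU=W$.
\item[$(2)$] $V\cap U$ is connected and contains the largest compact subgroup of $U$.
\item[$(3)$] If $\xi$ is central in $\wf$ and $\exp\xi\in\Gamma_0$, then $\xi\in\vf$.
\item[$(4)$] The map $\Gamma_0\mapsto\vf$ is Borel, and it is equivariant under the automorphisms of $W$ which preserve $U$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1:} We choose a Cartan subgroup of $W$. By Auslander's theorem \cite[Theorem 8.24]{Rag}, the closure of the image of a discrete subgroup, modulo a closed connected solvable normal subgroup, has solvable identity component. So $W/U$, and hence $W$, is solvable. Let $N$ be the nilradical of $W$. It contains $U$ and $[W,W]$.

By Lie's theorem, the eigenvalues of $\Ad\,g$ are the values of complex characters $\lambda_1,\lambda_2,\dots$ of $W$, which are trivial on $N$. Let $\wf(g)$ be the generalised $1$-eigenspace of $\Ad\,g$. The element $g$ is regular, meaning that $\dim\wf(g)$ is minimal, when $\lambda_i(g)\ne1$ for every nontrivial $\lambda_i$. In that case $\wf(g)$ is a Cartan subalgebra \cite[Ch.\ VII, \S4]{Bou}. The regular elements with $|\lambda_i(g)-1|<1$ for all $i$ form a nonempty open union of cosets of $U$. So there is such an element $\gamma$ in $\Gamma_0$. Let $\wf_1=\wf(\gamma)$ and let $W_1$ be its normaliser in $W$. Then $W_1$ is closed and contains $\gamma$.

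For $\xi\in\mathfrak n$, the nilpotent map $\ad\,\xi$ is a polynomial in $\Ad(\exp\xi)$. Since $\wf_1$ is its own normaliser in $\wf$, we get
\begin{equation}\label{log}
\xi\in\mathfrak n,\quad\exp\xi\in W_1\quad\Longrightarrow\quad\xi\in\wf_1.
\end{equation}
As $\Ad\,\gamma$ is trivial on $\wf/\mathfrak n$, we have $W=W_1^0N$. Together with (\ref{log}), this shows that $W_1$ is connected. It is therefore nilpotent. For $g\in W_1$ we thus have $\wf_1\subset\wf(g)$, with equality if $g$ is regular.

\noindent{\bf Step 2:} We show that $\Gamma_0\subset W_1$. Given $x_0\in\Gamma_0$, put $x_{j+1}=x_j^{-1}\gamma x_j\gamma^{-1}$. Then $x_j\in N$ for $j\ge1$. Use exponential coordinates $(\xi_1,\xi_2,\dots)$ on the universal cover of $N$, with one block for each quotient of the lower central series. The map $x\mapsto x^{-1}\gamma x\gamma^{-1}$ has the form
$$\xi_i\mapsto(\gamma_i-1)\xi_i+P_i(\xi_1,\dots,\xi_{i-1}),$$
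where $\gamma_i$ is induced by $\Ad\,\gamma$ and $P_i$ is a polynomial with $P_i(0)=0$. Each $\gamma_i-1$ has spectral radius less than $1$. By induction on $i$, every block tends to zero under iteration. So $x_j\to e$, and since $\Gamma_0$ is discrete, $x_j=e$ for some $j$.

If $x_{j+1}\in W_1$, then $x_j^{-1}\gamma x_j=x_{j+1}\gamma$ is a regular element lying in $W_1$. By Step 1, $\Ad(x_j^{-1})\wf_1=\wf(x_j^{-1}\gamma x_j)=\wf_1$, that is, $x_j\in W_1$. Hence $x_0\in W_1$. It also follows that $\wf_1=\wf(g)$ for every regular $g\in\Gamma_0$, so $W_1$ does not depend on the choice of $\gamma$.

\noindent{\bf Step 3:} The preimage of $\Gamma_0$ in the universal cover of $W_1$ is discrete. By Malcev's theory, it is cocompact in the connected subgroup whose Lie algebra is
$$\vf={\rm span}\{\xi\in\wf_1\mid\exp\xi\in\Gamma_0\}.$$
Put $V=\exp\vf\subset W_1$. This group contains the largest compact subgroup $C_1$ of $W_1$, which is a central torus. As $W_1/C_1$ is simply connected, $V$ is closed, and any $\xi\in\wf_1$ with $\exp\xi\in V$ lies in $\vf$. With (\ref{log}), this gives $U\cap W_1=\exp(\uf\cap\wf_1)$ and $U\cap V=\exp(\uf\cap\vf)$. The largest compact subgroup of $U$ is a normal torus in $W$, so it is central and lies in $C_1$. This proves (2), and (3) is clear.

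The group $W/U$ has a dense nilpotent subgroup, so it is nilpotent. Hence $\Ad\,\gamma$ is unipotent on $\wf/\uf$, and $W=W_1U$. It follows that $\Gamma_0(U\cap W_1)$ is dense in $W_1$. The connected Lie subgroup $V(U\cap W_1)$ contains $C_1$, so it is closed and therefore equal to $W_1$. This proves (1).

The construction involves no choices, which gives the equivariance. By the Lusin--Novikov theorem, the elements of $\Gamma_0$ can be listed by Borel functions of $\Gamma_0$. So $\wf_1$ is a Borel function of $\Gamma_0$. Listing in the same way the countable set which spans $\vf$, we get (4).
\end{proof}

\begin{thm}\label{structure}
Let $T$ be bounded modulo the radical and let $\nu$ be an ergodic $S$-invariant measure on $X$. Then there is a section $Q=L/M$ of $\tG$ with $B\subset L$ such that, for $\nu$-almost every $H$, we have $H^0=M$, $H\subset L$, and $H/M$ is a balanced full lattice in $Q$.
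\end{thm}

\begin{proof}
{\bf Step 1:} The map $H\mapsto\mathfrak h$ is equivariant, and it is Borel because the relation $\exp(\R\xi)\subset H$ is closed. By Lemma \ref{rec}\,(1), $H^0$ is almost surely a fixed closed subgroup $M$, invariant under the flow. Let $N(M)$ be its normaliser in $\tG$ and put $G_1=N(M)/M$. Then $\Gamma=H/M$ is a discrete subgroup of $G_1$.

Let $N$ be the nilradical of $\tG$, and let $U$ be the closure of the image of $(N\cap N(M))^0$ in $G_1$. It is connected, nilpotent, normal and invariant under the flow, and it contains the image of $B^0$. For $x\in N(M)$, the path $S^t(x)x^{-1}$ starts at $e$ and lies in $N\cap N(M)$, by Lemma \ref{flow}\,(2). So the flow is trivial on $G_1/U$.

\noindent{\bf Step 2:} The map $\Gamma\mapsto\ol{\Gamma U}$ (the closure) is therefore $S$-invariant. It is Borel, since $\ol{\Gamma U}$ meets an open set $O$ exactly when $\Gamma$ meets $OU$. By ergodicity it has almost surely a constant value $G_2$. Let $W=G_2^0$ and $\Gamma_0=\Gamma\cap W$. As $W$ is open in $G_2$ and contains $U$, the group $\Gamma_0U$ is dense in $W$.

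By Proposition \ref{hull}\,(4) and Lemma \ref{rec}\,(1), $V(\Gamma_0)$ is almost surely a fixed subgroup $V$, invariant under the flow. As $\Gamma$ normalises $W$, $U$ and $\Gamma_0$, it normalises $V$. For some $k\in K$, the group $H$ contains the lattice $k(D\cap B^0)$ of $B^0$. So $V$ contains the image of $B^0$, by Proposition \ref{hull}\,(3).

\noindent{\bf Step 3:} We show that $\Gamma V$ is almost surely constant. Fix $x\in G_2$. The component $xW$ contains some $\gamma\in\Gamma$, and $\Gamma V\cap xW=\gamma\Gamma_0V=\gamma V$. Since $W=VU$, the set $\Gamma V\cap xU$ is exactly one coset of $U\cap V$. The flow preserves $xU$ and $V$, so
$$\Gamma\mapsto\Gamma V\cap xU\in G_1/(U\cap V)$$
is an equivariant Borel map. By Proposition \ref{hull}\,(2) and Lemma \ref{rec}\,(2), it is almost surely constant, and its value is fixed by the flow. The same then holds for $\Gamma V\cap xW=(\Gamma V\cap xU)V$.

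As $G_2$ has countably many components, $\Gamma V$ is almost surely a fixed group $Q$. It meets each component of $G_2$ in one coset of $V$. Hence it is closed, $Q^0=V$, and its components are invariant under the flow. Its preimage $L$ in $\tG$ contains $k(D)B^0=B$. Thus $Q$ is a section in which $\Gamma$ is a full lattice. Finally, Lemma \ref{bal} applies to the distribution of $\qf_\Gamma$.
\end{proof}

We now study the full lattices of a Lie group $Q$ with $Q^0$ nilpotent and $\pi_0(Q)$ finitely generated. Fix a full lattice $\Gamma$, and elements $\gamma_1,\dots,\gamma_r\in\Gamma$ whose images generate $\pi_0(Q)$. The universal cover $\tV$ of $Q^0$ is a unipotent $\Q$-group, with the rational structure given by $\qf_\Gamma$. Let the free group $F$ on $f_1,\dots,f_r$ act on $\tV$ through the maps $\Ad\,\gamma_i$. We get a covering homomorphism
$$p:Q^\sharp=\tV\rtimes F\to Q,\qquad p(f_i)=\gamma_i,$$
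and $p^{-1}(\Gamma)=\Gamma_1\rtimes F$ for a lattice $\Gamma_1$ of $\tV$.

Let $A^\sharp$ be the group of automorphisms of $Q^\sharp$ which preserve every component. An element $\alpha$ of $A^\sharp$ is given by $\phi\in\Aut(\qf)$ and elements $u_i\in\tV$ with $\alpha(f_i)=u_i^{-1}f_i$, subject to the equations $\phi\circ\Ad(f_i)=\Ad(u_i^{-1}f_i)\circ\phi$. So $A^\sharp$ is a $\Q$-subgroup of $\tV^r\rtimes\Aut(\qf)$. Its action on each component $\tV f$ is algebraic and defined over $\Q$, and the points of $p^{-1}(\Gamma)$ are rational. Hence
$$A=\{\alpha\in A^\sharp\mid\alpha\mbox{ fixes }\ker p\mbox{ pointwise}\}$$
is a $\Q$-group. It acts on $Q$ by automorphisms. The homomorphism $A\to\GL(\qf)$ is defined over $\Q$ and has unipotent kernel.

\begin{prop}\label{A}
With this notation, the following hold.
\begin{enumerate}
\item[$(1)$] The Lie algebra of $A$ is $Z^1(Q,\qf)$, with $\Ad(\alpha)c=\alpha\circ c\circ\alpha^{-1}$. Every one-parameter group of automorphisms of $Q$ lifts to $A$.
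\item[$(2)$] The stabiliser $\Lambda$ of $\Gamma$ in $A$ is an arithmetic subgroup.
\item[$(3)$] The full lattices of $Q$ form countably many $A$-orbits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is the usual description of infinitesimal automorphisms \cite{Ho}. A one-parameter group $\alpha_t$ is determined by the cocycle $c(x)=\frac{d}{dt}\big|_{t=0}\alpha_t(x)x^{-1}$. Conversely, a continuous cocycle $c$ of $Q$ is smooth, and the vector field $x\mapsto c(p(x))x$ on $Q^\sharp$ generates automorphisms which fix $\ker p$.

(2) We have $\Lambda=A\cap(\Gamma_1^r\rtimes\Aut(\Gamma_1))$. The groups $\Gamma_1$ and $\Aut(\Gamma_1)$ are arithmetic in $\tV$ and $\Aut(\qf)$ respectively \cite[Ch.\ 6]{Se}.

(3) The preimage $\Sigma$ of a full lattice in $Q^\sharp$ is generated by the lattice $\Sigma\cap\tV$ of $\tV$ and some elements $v_if_i$ with $v_i\in\tV$. Consider the finitely generated nilpotent group $\Sigma\cap\tV$ together with the $r$ automorphisms induced by these elements. There are countably many isomorphism types of such data. If $\Sigma$ and $\Sigma'$ have the same type, then the isomorphism extends to an automorphism of $\tV$, by Malcev's theorem \cite[Theorem 2.11]{Rag}. It extends further to an element of $A^\sharp$ by $v_if_i\mapsto v_i'f_i$. So the groups $\Sigma$ lie in countably many $A^\sharp$-orbits.

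By the descending chain condition for algebraic subgroups, $A$ is the pointwise stabiliser in $A^\sharp$ of a finite set $\Delta\subset\ker p$. Fix $\Sigma$. If $\alpha\in A^\sharp$ and $\alpha(\Sigma)\supset\ker p$, then $\alpha^{-1}|_\Delta$ is one of the countably many maps $\Delta\to\Sigma$. If $\alpha_1$ and $\alpha_2$ give the same map, then $\alpha_2\alpha_1^{-1}\in A$. This proves (3).
\end{proof}

\begin{lem}\label{pi0}
Let $L$ be a closed subgroup of a connected Lie group $G$ of dimension $n$. Then $\pi_0(L)$ either contains a nonabelian free group, or has a normal subgroup of finite index generated by at most $n$ elements. If $G$ is amenable, the first case does not occur.
\end{lem}

\begin{proof}
Let $\mathbf L$ and $\mathbf L_0$ be the real Zariski closures of $\Ad(L)$ and $\Ad(L^0)$. Let $L_1$ consist of those $x\in L$ for which $\Ad\,x$ lies in the topological identity component of $\mathbf L_0$. A linear Lie algebra has the same derived algebra as its algebraic hull. So $\Ad([L_1,L_1])\subset\Ad(L^0)$, and $L_1/L^0$ is solvable. The group $L/L_1$ maps with finite kernel to the linear group $\mathbf L/\mathbf L_0$. By the Tits alternative \cite{Ti}, if $\pi_0(L)$ contains no nonabelian free group, then it has a solvable subgroup $L_2/L^0$ of finite index.

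In that case $\pi_1(G/L_2)$, which is a central extension of $L_2/L^0$, is solvable. Mostow \cite{Mo} proved that a solvable fundamental group of a homogeneous space is finitely generated, of rank at most the dimension of the space. As this applies to all covering spaces too, $L_2/L^0$ is polycyclic of Hirsch length at most $n$. So $\pi_0(L)$ has a normal poly-$\Z$ subgroup of finite index, generated by at most $n$ elements. If $G$ is amenable, then so are $L$ and $\pi_0(L)$.
\end{proof}

\begin{cor}\label{ratner}
Let $T$ be bounded modulo the radical and let $\mu$ be an ergodic $T$-invariant measure on $\Sub_G$.
\begin{enumerate}
\item[$(1)$] For $\mu$-almost every $H$, the group $H/H^0$ is a balanced full lattice in a section $L/H^0$ of $G$.
\item[$(2)$] Suppose that $G$ is amenable and $T$ has positive eigenvalues. Then $\mu$ is carried by a single orbit $A\Gamma\cong A/\Lambda$ in $\Sub_{\tG}$, where $A$ is a $\Q$-group, $\Lambda$ is arithmetic and $T$ acts as a translation. If $T$ is unipotent, then $\mu$ is the $J$-invariant measure on an orbit of a closed subgroup $J$ of $A$.
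\end{enumerate}
\end{cor}

\begin{proof}
Lift $\mu$ to an ergodic measure on $K\times\Sub_G$, and apply Theorem \ref{structure} to its image under (\ref{factor}). For almost every $H$, viewed in $\tG$, there is $k\in K$ such that $k(H)/M$ is a balanced full lattice in $L/M$. Since $k$ commutes with the flow and preserves $B$, the group $k^{-1}(L)/k^{-1}(M)$ is the lift of a section of $G$ as in (1).

In (2), $K$ is trivial and $T=S$. By Lemma \ref{pi0}, $\pi_0(L)$ is finitely generated, so Proposition \ref{A} applies. One of the countably many $A^0$-orbits has full measure. If $T$ is unipotent, then it is an $\Ad$-unipotent element of $A^0$. The last assertion is now Ratner's theorem \cite{Rat}, which holds for the quotient of a connected Lie group by any discrete subgroup.
\end{proof}

\section{Entropy of automorphisms of Lie groups $G$ on $\Sub_G$}

In this section we prove the entropy formula, derive criteria for finite and for zero entropy, and work out some examples. For a section $Q$ of $G$ with $\pi_0(Q)$ finitely generated, we put $\chi(Q)=\chi(S|Z^1(Q,\qf))$.

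\begin{thm}\label{main}
Let $G$ be a connected Lie group and let $T\in\Aut(G)$. If $T$ is not bounded modulo the radical, then $h(T)=\infty$. Otherwise,
$$h(T)=\sup\{\chi(Q)\mid Q\mbox{ is an admissible section of }G\}.$$
\end{thm}

We first prove the lower bound. When $G$ is simply connected, the required measure is the Haar measure on an orbit of a subgroup of $A$. In general that orbit may leave $X$, and Step 2 below is needed to cut it down.

\begin{prop}\label{lower}
If $Q$ is an admissible section of $G$, then there is a $T$-invariant measure $\mu$ on $\Sub_G$ with $h_\mu(T)\ge\chi(Q)$.
\end{prop}

\begin{proof}
Replacing $T$ by $T^m$, $m\ge1$, does not change the admissible sections and multiplies $\chi(Q)$ by $m$. Averaging a $T^m$-invariant measure gives a $T$-invariant measure with $1/m$ times its entropy. So we may assume that $K$ is connected. Then $K$, the flow and $T$ preserve every component of $B$.

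Let $\widehat Q$ be the lift of $Q$, and let $\Gamma\supset\ol D$ be a balanced full lattice in it. Let $p$, $A$ and $\Lambda$ be attached to $(\widehat Q,\Gamma)$ as in Proposition \ref{A}. We regard the flow as a subgroup of $A$. Choose generators $d_1,\dots,d_l$ of $D$, and elements $d_i^\sharp\in p^{-1}(\ol{d_i})$.

\noindent{\bf Step 1:} We construct a $\Q$-subgroup $P$ of $A$ in which $\Lambda\cap P$ is a lattice. Let $A_S$ be the smallest $\Q$-subgroup containing the flow. It is Zariski connected. Let $\psi$ be a $\Q$-character of $A_S$. It factors through the image of $A_S$ in $\GL(\qf)$, as the kernel is unipotent. For some $j$, the character $\psi\det^j$ is a polynomial in the matrix entries. So it occurs as a quotient $\W/\W'$ of rational $A_S$-invariant subspaces of a tensor power of $\qf$. As $\Gamma$ is balanced, $\psi(S)=1$. Hence $\psi(S^t)=1$ for all $t$, and $\psi$ is trivial by the minimality of $A_S$.

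Let $A_D$ be the Zariski identity component of the $\Q$-subgroup of $A$ which fixes all the $d_i^\sharp$. By (\ref{cocycles}), its Lie algebra is $Z^1(Q,\qf)$, which is invariant under the flow. The normaliser of $A_D$ is thus a $\Q$-subgroup containing the flow, so it contains $A_S$. Let $A_1$ be the Zariski identity component of the common kernel of the $\Q$-characters of $A_D$. Then $A_1$ has no nontrivial $\Q$-characters, $A_S$ normalises it, and $A_D/A_1$ is an algebraic torus. A connected group of automorphisms of an algebraic torus is trivial, so
\begin{equation}\label{chi1}
\chi(\Ad\,S|\mathfrak a_1)=\chi(Q).
\end{equation}
The $\Q$-group $P$ generated by $A_S$ and $A_1$ is Zariski connected and has no nontrivial $\Q$-characters. By the theorem of Borel and Harish-Chandra \cite{BH}, its arithmetic subgroup $\Lambda_P=\Lambda\cap P$ is a lattice.

\noindent{\bf Step 2:} We show that the commutator subgroup of $P$ fixes $\ol D$ pointwise. The subspace $\ol\cf$ of $\qf$ is rational. Let $A^\flat$ be the $\Q$-subgroup of $A$ which preserves $\ol\cf$ and each coset $\exp(\ol\cf)d_i^\sharp$. It contains the flow, by path lifting. It contains $A_D$, which fixes $p^{-1}(\ol D)$ and hence $\ol\cf$ pointwise. So $P\subset A^\flat$.

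For $\alpha\in A^\flat$, write $\alpha(d_i^\sharp)=\exp(\xi_i(\alpha))d_i^\sharp$. With $e_1,\dots,e_l$ the standard basis of $\R^l$, the formulas
$$\rho(\alpha)\xi=\alpha(\xi)\quad(\xi\in\ol\cf),\qquad\rho(\alpha)e_i=e_i+\xi_i(\alpha)$$
define a representation of $A^\flat$ on $\ol\cf\oplus\R^l$ over $\Q$, which is trivial on $A_D$. The same formulas, with $d_i$ in place of $d_i^\sharp$, define a representation $\rho_0$ on $\cf\oplus\R^l$ of the group generated by $K$ and the flow. Give $\cf$ the rational structure defined by $D\cap B^0$. Then $\rho_0(T)$ is rational, since $T(D)=D$.

The maps $\rho_0(E)$ and $\rho_0(S)$ commute, the first lies in a compact group, and the second has positive eigenvalues. By the uniqueness of the Jordan decomposition, $\rho_0(S)$ is a real polynomial in $\rho_0(T)$, and hence so is each $\rho_0(S^t)$. The natural surjection $\cf\oplus\R^l\to\ol\cf\oplus\R^l$ is rational, and it intertwines $\rho_0(S^t)$ with $\rho(S^t)$. The elements of $\R[\rho_0(T)]$ which preserve its kernel induce a commutative algebra of endomorphisms of $\ol\cf\oplus\R^l$. This algebra is defined over $\Q$ and contains every $\rho(S^t)$, so it contains $\rho(A_S)$. Thus $\rho(P)$ is commutative. The group $P_0=P\cap\ker\rho$ therefore contains $[P,P]$ as well as $A_1$, and it fixes $\ol D$ pointwise.

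\noindent{\bf Step 3:} As $P/P_0$ is abelian, the set $\{S^j\mid j\in\Z\}P_0\Lambda_P$ is a group. Let $J$ be its closure. Then $\Lambda_P$ is a lattice in $J$, and it is the stabiliser of $\Gamma$. For $\alpha\in P_0\Lambda_P$, the preimage of $S^j\alpha(\Gamma)$ in $\tG$ contains $S^j(D)=E^{-j}(D)$. As $X$ is closed, the orbit $J\Gamma$ lies in $X$.

The $J$-invariant measure on $J/\Lambda_P$ thus gives an $S$-invariant measure on $X$. Since $A_1\subset J$, its entropy is at least $\chi(Q)$, by Lemma \ref{ent}\,(2) and (\ref{chi1}). Now apply Lemma \ref{X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
By Proposition \ref{unbdd}, we may assume that $T$ is bounded modulo the radical. Proposition \ref{lower} gives one inequality. By Lemma \ref{X} and the variational principle, it remains to bound $h_\nu(S)$ by the supremum in the statement, for every ergodic measure $\nu$ on $X$. Let $L/M$ be the section of $\tG$ given by Theorem \ref{structure}.

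\noindent{\bf Step 1:} Write $L$ as an increasing union of open subgroups $L_j\supset B$ with $\pi_0(L_j)$ finitely generated. The maps $H\mapsto H\cap L_j$ are equivariant. They send $\nu$ to ergodic measures $\nu_j$ on $X$, carried by balanced full lattices in the sections $L_j/M$. The corresponding $\sigma$-algebras increase and generate the Borel sets of $\Sub_L$, so $h_\nu(S)=\sup_jh_{\nu_j}(S)$. We may therefore assume that $\pi_0(L)$ is finitely generated.

Let $A$ be the group attached to $L/M$. By Proposition \ref{A} and ergodicity, $\nu$ is carried by one orbit $A\Gamma_*$. As before, a bar denotes images in $L/M$. The group $\ol B$ is closed, because for some $k\in K$ it contains the discrete subgroup $\ol{k(D)}$ cocompactly. Let $A'$ be the closed subgroup of those $\alpha\in A$ which preserve $\ol B$ and commute with $S$ on $\ol B$. It contains $S$.

\noindent{\bf Step 2:} We show that $\nu$ is carried by one $A'$-orbit. Suppose that $\alpha\in A$ and that $\alpha(\Gamma_*)\supset\ol{k(D)}$ with $k\in K$. Then
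$$\theta:B\to L/M,\qquad\theta(b)=\alpha^{-1}\big(\ol{k(b)}\big),$$
is a continuous homomorphism with $\theta(D)\subset\Gamma_*$. There are only countably many such homomorphisms. Indeed, $\theta$ is determined by its values on the generators of $D$ and by its differential, which maps the lattice $\log(D\cap B^0)$ into $\qf_{\Gamma_*}$.

If $(\alpha_1,k_1)$ and $(\alpha_2,k_2)$ give the same $\theta$, then $\alpha_2\alpha_1^{-1}(\ol b)=\ol{k_2k_1^{-1}(b)}$ for all $b\in B$. Since $K$ commutes with $S$, we get $\alpha_2\alpha_1^{-1}\in A'$. So $X\cap A\Gamma_*$ is covered by countably many $A'$-orbits. By ergodicity, one of them has full measure.

\noindent{\bf Step 3:} Lemma \ref{ent}\,(1), applied to the action of $A'$ on $\Sub_{L/M}$, gives $h_\nu(S)\le\chi(\Ad\,S|\mathfrak a')$. Let $\mathcal Z$ be the space of cocycles in $Z^1(L/M,\qf)$ which vanish on $\ol B$. For $\alpha\in A'$, the commutator $S\alpha S^{-1}\alpha^{-1}$ fixes $\ol B$ pointwise. Hence $(\Ad\,S-1)\mathfrak a'\subset\mathcal Z$, and $\Ad\,S$ is trivial on $\mathfrak a'/(\mathfrak a'\cap\mathcal Z)$. It follows that $h_\nu(S)\le\chi(S|\mathcal Z)$.

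Choose a balanced full lattice in $L/M$ which contains $\ol{k(D)}$ for some $k\in K$. Then $k^{-1}(L)/k^{-1}(M)$ is the lift of an admissible section $Q$ of $G$. By (\ref{cocycles}), $k$ induces an isomorphism from $Z^1(Q,\qf)$ to $\mathcal Z$ which commutes with $S$. So $h_\nu(S)\le\chi(Q)$.
\end{proof}

The next theorem shows that, for $T$ bounded modulo the radical, infinite entropy can only come from free groups of components.

\begin{thm}\label{gap}
Let $T$ be bounded modulo the radical, with exponents $a_1,\dots,a_n$ on $\gf$. Put $a_i^+=\max(a_i,0)$.
\begin{enumerate}
\item[$(1)$] $h(T)=\infty$ if and only if there is an admissible section $Q$ such that $\pi_0(Q)$ contains a nonabelian free group and $S$ is not unipotent on $\qf$.
\item[$(2)$] If $h(T)<\infty$, then
$$h(T)\le\sum_{i<j}|a_i-a_j|+(n+1)\sum_ia_i^+.$$
Moreover, $h(T)$ is a combination of the numbers $|a_i-a_j|$ and $a_i^+$ with nonnegative integer coefficients, the supremum in Theorem \ref{main} is attained, and $T$ has a measure of maximal entropy on $\Sub_G$.
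\end{enumerate}
\end{thm}

\begin{proof}
Let $Q$ be as in (1), with a balanced full lattice $\Gamma$. The ideal $[\qf,\qf]$ is rational. So $[Q^0,Q^0]$ is closed, and the image of $\Gamma$ in the section $Q'=Q/[Q^0,Q^0]$ is a full lattice. It is balanced, since the tensor powers of $\qf'$ are rational quotients of those of $\qf$. As $\qf$ is nilpotent, $S$ is not unipotent on $\qf'$. Its determinant there is $1$, so $\chi(S|\qf')>0$.

For each $r$, choose an open subgroup $Q_r$ of $Q'$ such that $\pi_0(Q_r)$ is free of rank $r$. It is an admissible section. The space $Z^1(Q_r,\qf')$ contains $Z^1(\pi_0(Q_r),\qf')\cong(\qf')^r$, on which $S$ acts diagonally. So $h(T)\ge r\chi(S|\qf')$ for all $r$, and $h(T)=\infty$.

Now suppose that there is no section as in (1). Let $Q$ be admissible and let $\zf$ be the centre of $\qf$. Differentiation at the identity gives an $S$-equivariant exact sequence
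\begin{equation}\label{exact}
0\to Z^1(\pi_0(Q),\zf)\to Z^1(Q,\qf)\to\Der(\qf).
\end{equation}
On the first term, $S$ acts through its action on $\zf$. Hence every exponent on $Z^1(Q,\qf)$ is an exponent on $\qf$ or a difference of two such exponents. In particular, $\chi(Q)=0$ if $S$ is unipotent on $\qf$.

If $S$ is not unipotent on $\qf$, Lemma \ref{pi0} gives a normal subgroup $\Phi$ of finite index in $\pi_0(Q)$ with at most $n$ generators. Evaluation on the generators maps $Z^1(\pi_0(Q),\zf)$ to $\zf^n$. The kernel is $Z^1(\pi_0(Q)/\Phi,\zf^\Phi)$. It consists of coboundaries, so it is a quotient of $\zf^\Phi$. Thus
$$\chi(Q)\le\chi(S|\End(\qf))+(n+1)\chi(S|\zf),$$
which gives the stated bound and completes the proof of (1).

Each $\chi(Q)$ is a nonnegative integer combination of the numbers $|a_i-a_j|$ and $a_i^+$. Such combinations take finitely many values in a bounded interval, so the supremum is attained. Proposition \ref{lower} then gives a measure of maximal entropy.
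\end{proof}

\begin{cor}\label{amen}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item[$(1)$] Every automorphism of $G$ has finite entropy on $\Sub_G$.
\item[$(2)$] Every inner automorphism of $G$ has finite entropy on $\Sub_G$.
\item[$(3)$] $G$ is amenable.
\end{enumerate}
\end{cor}

\begin{proof}
The group $G$ is amenable exactly when its quotient by the radical is compact. If it is, then every automorphism is bounded modulo the radical, and (1) follows from Lemma \ref{pi0} and Theorem \ref{gap}. If it is not, then some inner automorphism is unbounded modulo the radical, and (2) fails by Proposition \ref{unbdd}.
\end{proof}

\begin{cor}\label{zero}
Let $T$ be an automorphism of a connected Lie group $G$.
\begin{enumerate}
\item[$(1)$] If $T$ is distal on $G$, then $h(T)=0$ or $h(T)=\infty$, according as $T$ is bounded modulo the radical or not.
\item[$(2)$] Suppose that $C$ is trivial and $T$ is bounded modulo the radical. Then $h(T)>0$ if and only if there are closed connected $S$-invariant subgroups $M\lhd L$ such that $L/M$ is a vector group on which $S$ has determinant $1$ and is not unipotent.
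\end{enumerate}
\end{cor}

\begin{proof}
(1) By Abels' theorem \cite{Ab}, all the exponents of $T$ are zero. Apply Theorem \ref{main} and (\ref{exact}).

(2) Let $Q=L/M\cong\R^d$ be as stated. Lemma \ref{bal}, applied to the Haar measure on $\SL(d,\R)/\SL(d,\Z)$, shows that $Q$ is admissible. Also $\chi(Q)=\chi(S|\End(\R^d))>0$.

Conversely, if $h(T)>0$, there is an admissible section $Q$ such that $S$ is not unipotent on $\qf$. As in the proof of Theorem \ref{gap}, $S$ has determinant $1$ and is not unipotent on the abelian group $Q^0/[Q^0,Q^0]$. The flow acts on this group, and it is trivial on the maximal torus. The quotient by this torus is the required vector group.
\end{proof}

\begin{example}\label{abel}
Let $G=\R^m\times\TT^r$. Let $T$ have exponents $a_1,\dots,a_m$ on $G/\TT^r$ and $b_1,\dots,b_r$ on $\TT^r$. Then
$$h(T)=\max_I\Big(\sum_{i<j,\ i,j\in I}|a_i-a_j|+\sum_{i\in I}\sum_{l=1}^r(b_l-a_i)^+\Big),$$
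where $I$ runs over the subsets of $\{1,\dots,m\}$ with $\sum_{i\in I}a_i=0$.

Indeed, let $Q=L/M$ be admissible, and let $\W$ be the span of the image of $L$ in $\R^m$, modulo the image of $M$. Then $Z^1(Q,\qf)=\Hom(\W,\qf)$. The map $S$ has determinant $1$ on $\qf$ and on its rational subspace $\ol\cf$, and it is trivial on $\W$ modulo $\qf/\ol\cf$. So the exponents on $\W$ are indexed by a set $I$ as above, which gives one inequality.

Conversely, given $I$, choose an $S$-invariant subspace $\W\subset\R^m$ with these exponents, and let $\qf$ be its preimage in $\gf$. Consider the lattices in $\qf$ which meet $\cf$ in some $k(D)$, $k\in K$, and project to a lattice of covolume $1$ in $\W$. Their space maps properly onto the space of unimodular lattices in $\W$, so it carries an $S$-invariant measure. By Lemma \ref{bal}, one of them is balanced. Applying $k^{-1}$, we get an admissible section which attains the value for $I$.
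\end{example}

\begin{example}\label{heis}
Let $G$ be the $3$-dimensional Heisenberg group. Let $T$ have exponents $a,b$ modulo the centre, and so $a+b$ on the centre. Then
$$h(T)=\begin{cases}3|a|&\mbox{if }a+b=0,\\ 2|a+b|&\mbox{if }2a+b=0\mbox{ or }a+2b=0,\\ 0&\mbox{otherwise.}\end{cases}$$
We may assume that $(a,b)\ne(0,0)$. An admissible section with $\chi(Q)>0$ has dimension $2$ or $3$, and its exponents have sum zero. If $a+b=0$, it is $G$ or $G/[G,G]$. The group $G$ is then admissible by Lemma \ref{bal}, as $S$ lies in $\SL(2,\R)\ltimes\R^2$, under which the orbit of the integer lattice has finite volume. The exponents on $\Der(\gf)$ are $0,0,\pm a,\pm2a$, so $\chi(G)=3|a|$, while $G/[G,G]$ gives only $2|a|$. If $a+b\ne0$, then $Q^0$ is a $2$-dimensional subgroup containing the centre, which forces $2a+b=0$ or $a+2b=0$. The exponent on $G/Q^0$ is then nonzero, so $Q=Q^0\cong\R^2$. This section is admissible, and $\chi(Q)=2|a+b|$.
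\end{example}

\begin{example}\label{arith}
Let $G=(\SO(2,1)^0\times\SO(3))\ltimes(\R^3\oplus\R^3)$, where each factor acts on its own summand. Let $G'$ be defined in the same way, but with $\SO(3)$ acting trivially. Put $\lambda=3+2\sqrt2$. On either group, let $T=S$ be trivial on the Levi factor and multiply the two summands by $\lambda$ and $\lambda^{-1}$. We claim that $h(T)$ is infinite for $G$ and finite for $G'$.

The two real embeddings make $\Z[\sqrt2]^3$ a $T$-invariant lattice in $\R^3\oplus\R^3$. The integral automorphs of the form $x^2+y^2-\sqrt2z^2$ contain a free group $\Phi$ of rank two, which embeds discretely in the Levi factor of $G$ and preserves this lattice. By Lemma \ref{bal}, $\Phi\ltimes\R^6$ is an admissible section of $G$, and Theorem \ref{gap}\,(1) gives $h(T)=\infty$.

Now let $Q=L/M$ be a section of $G'$ with a balanced full lattice $\Gamma$, such that $\pi_0(Q)$ contains a nonabelian free group. Then $L$ is not amenable, so it acts irreducibly on the first summand. The space of $Q$-fixed vectors in $\qf$ is $S$-invariant. It is rational, since it equals the space of $\Gamma$-fixed vectors. It contains the $\lambda^{-1}$-eigenspace of $S$ and meets the $\lambda$-eigenspace trivially. As $S$ has determinant $1$ on this space and on $\qf$, both eigenspaces are zero. Hence $h(T)<\infty$ by Theorem \ref{gap}\,(1).
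\end{example}

\begin{rem}
(1) Theorem \ref{main} reduces the computation of $h(T)$ to a question about lattices, but it does not list the admissible sections of a given group. For nilpotent groups, that requires a knowledge of the rational forms of their subquotients. (2) We do not know the entropy of $T$ on the space of closed abelian subgroups of $G$, which plays a large part in \cite{SY}. Both our sources of infinite entropy use free groups, so one may ask whether it is always finite. (3) For amenable $G$ and unipotent $T$, Corollary \ref{ratner} raises the question whether every $T$-orbit in $\Sub_G$ is equidistributed with respect to some invariant measure.
\end{rem}

\end{document}
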